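\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[An elementary proof of GWP for DNLS]{An elementary proof of global well-posedness for the derivative nonlinear Schr\"odinger equation in $H^{\frac12}(\R)$ below mass $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35A01}
\keywords{Derivative nonlinear Schr\"odinger equation, global well-posedness, Riccati equation}

\begin{abstract}\noindent
We give a short proof of the theorem of Guo and Wu that $H^{\frac12}(\R)$ solutions of the derivative nonlinear Schr\"odinger equation with mass below $4\pi$ are global. Apart from the local theory, it uses one scalar Riccati equation and calculus. It also gives an explicit bound, uniform in time.
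\end{abstract}

\maketitle

\section{Introduction}

This note concerns the derivative nonlinear Schr\"odinger equation (DNLS) on the line,
\begin{align}\label{eq:DNLS}
i\p_tu+\p_x^2u=i\p_x(|u|^2u),\qquad u(0,x)=u_0(x).
\end{align}
It is a model for Alfv\'en waves \cite{MOMT,Mj}, and Kaup and Newell \cite{KN} found a Lax pair for it. Smooth decaying solutions conserve the mass, momentum and energy
\begin{align*}
M(u)&:=\int_\R|u|^2\,dx,\\
P(u)&:=\int_\R\im(\bar uu_x)-\tfrac12|u|^4\,dx,\\
E(u)&:=\int_\R|u_x|^2+\tfrac32|u|^2\im(u\bar u_x)+\tfrac12|u|^6\,dx.
\end{align*}

Hayashi and Ozawa \cite{Ha,HO} solved \eqref{eq:DNLS} locally in $H^1$, and globally when $M(u_0)<2\pi$. Takaoka \cite{Ta} lowered the local theory to $H^{1/2}$. The I-method then extended the global result to $H^s$, for $s>1/2$ in \cite{CKSTT} and for $s=1/2$ in \cite{MWX}. Using the momentum, Wu \cite{Wu} relaxed the mass condition in $H^1$ to
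\begin{align}\label{eq:mass}
M(u_0)<4\pi.
\end{align}
Guo and Wu \cite{GW} reached $H^{1/2}$ under \eqref{eq:mass}. Their proof rests on a sharp Gagliardo--Nirenberg inequality and on the almost conservation law of \cite{MWX}, which requires long multilinear estimates.

Later work uses the conservation of the transmission coefficient, following Killip, Vi\c{s}an and Zhang \cite{KVZ} and Koch and Tataru \cite{KT}. Small mass was treated in this way in \cite{KS,TX}. The work closest to ours is that of Killip, Ntekoume and Vi\c{s}an \cite{KNV}. By trace ideal and Littlewood--Paley estimates for a Fredholm determinant, they proved that orbits are $L^2$-equicontinuous under \eqref{eq:mass}, and from this they deduced $H^s$ bounds for $0<s<1/2$ and $s=1$. Bahouri and Perelman \cite{BP} removed the mass condition in $H^{1/2}$, by profile decompositions and B\"acklund transformations. Equicontinuity for any mass and global well-posedness in $L^2$ followed in \cite{HKV,HKNV}.

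Our aim is an elementary proof of the theorem of Guo and Wu, in the following quantitative form.

\begin{thm}\label{thm:main}
For initial data satisfying \eqref{eq:mass}, equation \eqref{eq:DNLS} is globally well-posed in $H^{\frac12}(\R)$. Moreover, with an absolute constant $C$, the solution obeys at all times
\begin{align}\label{eq:bound}
\norm{u(t)}_{\dot H^{1/2}}^2\le\frac{C}{4\pi-M(u_0)}\norm{u_0}_{\dot H^{1/2}}^2.
\end{align}
\end{thm}

The proof goes as follows. Where the I-method smooths $u$ by a Fourier multiplier, we smooth it at a large frequency $k$ by solving
\begin{align}\label{eq:Ric}
v_x=k(u-v)+\tfrac i2\bar uv^2.
\end{align}
Then $F_k=\int\bar u(u-v)\,dx$ is exactly conserved. Its real part measures the mass of $u$ above frequency $k$, up to an error of size $k^{-2}\norm v_\infty^4$. The key step, Lemma \ref{lem:key}, bounds this error by a multiple of $|F_k|/(4\pi-M)$; the number $4\pi$ appears there as an integral over a disc. Integrating in $k$ gives \eqref{eq:bound}. No determinants, series expansions, dyadic decompositions or compactness arguments are needed, and the only result on \eqref{eq:DNLS} that we quote is the local theory.

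Several ideas are borrowed. Equation \eqref{eq:Ric} is the Riccati form of the spectral problem of \cite{KN}, and $\int\bar uv\,dx$ is the logarithm of the transmission coefficient up to normalization. So the conservation law is classical, although we verify it directly. Recovering Sobolev norms by integration in the spectral parameter comes from \cite{KVZ,KT}, and $\re F_k$ corresponds to the quantity $\beta$ of \cite{KNV}. Riccati equations are used to control rough solutions of other equations in \cite{BK,Kl}. Formally $F_k\approx iP/k+E/k^2$, so Lemma \ref{lem:key} is a low regularity counterpart of the inequalities between $M$, $P$ and $E$ in \cite{Wu,GW}. Its proof cuts the line at a maximum point, a device familiar from sharp one-dimensional inequalities \cite{Na}.

\section{A priori estimate}

We write $\norm\cdot_p$ for the norm of $L^p(\R)$. The Fourier transform is unitary, and
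\[N(u):=\norm u_{\dot H^{1/2}}^2=\int_\R|\xi||\hat u(\xi)|^2\,d\xi.\]
All implicit constants are absolute. If $M(u)<4\pi$, then $\norm u_2<4$, and Sobolev embedding and interpolation give
\begin{align}\label{eq:Sob}
\norm u_4^4+\norm u_6^3\les N(u).
\end{align}

For $k>0$ let $S_k=k(k+\p_x)^{-1}$, which is convolution with $ke^{-kx}1_{x>0}$. The symbol of $1-S_k$ is $i\xi/(k+i\xi)$. Hence $\norm{u-S_ku}_2\le\norm u_2$ and
\begin{align}\label{eq:Planch}
\int_0^\infty\norm{u-S_ku}_2^2\,dk=\frac\pi2N(u).
\end{align}
By the inequalities of Young and H\"older, $S_k$ has norm at most $1$ on every $L^p$, and
\begin{align}\label{eq:Young}
\norm{S_kf}_\infty\le k^{1/p}\norm f_p,\qquad
\norm{S_k(fg)}_p\le\sqrt k\,\norm f_2\norm g_p\qquad(2\le p\le\infty).
\end{align}
In particular,
\begin{align}\label{eq:ell}
\ell_k(u):=k^{-1/2}\norm{S_ku}_\infty\le\min\big(\norm u_2,\ k^{-1/3}\norm u_6\big).
\end{align}
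So $\ell_k$ is a continuous seminorm on $L^2$, and the set
\[U_k:=\big\{u\in L^2:\ M(u)<4\pi,\ \ell_k(u)<\tfrac1{16}\big\}\]
is open. We first solve \eqref{eq:Ric} on this set.

\begin{lem}\label{lem:Ric}
For $u\in U_k$, equation \eqref{eq:Ric} has a unique solution $v\in H^1$ with $\norm v_\infty\le\sqrt k/8$. It satisfies
\begin{align}\label{eq:vS}
\tfrac12\norm{S_ku}_p\le\norm v_p\le2\norm{S_ku}_p\qquad(2\le p\le\infty),
\end{align}
and the map $u\mapsto v$ is $C^1$, in the real sense, from $U_k$ to $L^2\cap L^\infty$.
\end{lem}

\begin{proof}
For $v\in L^2\cap L^\infty$, equation \eqref{eq:Ric} is equivalent to
\begin{align}\label{eq:fix}
v=\Phi(v):=S_ku+\tfrac i{2k}S_k(\bar uv^2),
\end{align}
and it implies $v\in H^1$. On the closed set $B=\{v\in L^2\cap L^\infty:\norm v_\infty\le\sqrt k/8\}$, \eqref{eq:Young} gives
\[\norm{\Phi(v)-\Phi(w)}_p\le\frac{\norm u_2\norm{v+w}_\infty}{2\sqrt k}\norm{v-w}_p\le\tfrac12\norm{v-w}_p\qquad(2\le p\le\infty).\]
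Since $\norm{\Phi(0)}_\infty<\sqrt k/16$, the map $\Phi$ is a contraction of $B$ into itself. Taking $w=0$, we see that its fixed point satisfies $\norm{v-S_ku}_p\le\frac12\norm v_p$, whence \eqref{eq:vS}. In particular $v$ is interior to $B$. As $\Phi$ is a real polynomial in $(u,v)$ and $\norm{D_v\Phi}\le\frac12$, the last assertion follows from the implicit function theorem.
\end{proof}

For $u\in U_k$ and this $v$, define
\[F_k(u):=\int_\R\bar u(u-v)\,dx,\qquad r:=\frac{|v|^2}{2k}.\]
The function $r$ belongs to $W^{1,1}(\R)$, so it is continuous and vanishes at infinity. By Lemma \ref{lem:Ric},
\begin{align}\label{eq:rsize}
\norm r_\infty\sim\ell_k(u)^2,\qquad\norm r_\infty<1.
\end{align}
Multiplying \eqref{eq:Ric} by $\bar v/k$ and taking real parts, we get
\begin{align}\label{eq:rx}
r_x=\re\big((1+ir)\bar uv\big)-|v|^2.
\end{align}

\begin{lem}\label{lem:cons}
If a Schwartz solution of \eqref{eq:DNLS} stays in $U_k$ during a time interval, then $F_k(u(t))$ is constant on that interval.
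\end{lem}

\begin{proof}
Put $J=iu_x+|u|^2u$, so that $u_t=J_x$ and $\bar uJ-u\bar J=i(|u|^2)_x$. By Lemma \ref{lem:Ric}, $v$ is $C^1$ in time with values in $L^2\cap L^\infty$. We claim that $v_t$ equals
\[V:=kJ+\tfrac i2\bar Jv^2-k(iv_x+|u|^2v).\]
Let $L=\p_x+k-i\bar uv$. From \eqref{eq:Ric} and its derivatives in $t$ and $x$,
\begin{align*}
Lv&=ku-\tfrac i2\bar uv^2,&L(v^2)&=2kuv-kv^2,\\
Lv_t&=kJ_x+\tfrac i2\bar J_xv^2,&Lv_x&=ku_x+\tfrac i2\bar u_xv^2.
\end{align*}
The rule $L(fg)=f_xg+fLg$ then gives
\begin{align*}
L(kJ)&=kJ_x+k^2J-ik\bar uJv,\\
L(\tfrac i2\bar Jv^2)&=\tfrac i2\bar J_xv^2+iku\bar Jv-\tfrac{ik}2\bar Jv^2,\\
-kL(iv_x+|u|^2v)&=-k^2J-k(|u|^2)_xv+\tfrac{ik}2\bar Jv^2.
\end{align*}
Adding these lines, we find $LV=Lv_t$. Thus $g=v_t-V\in L^2$ satisfies $g=\frac ikS_k(\bar uvg)$. By \eqref{eq:Young}, $\norm g_2\le\frac12\norm g_2$, which proves the claim. Integrating by parts and using \eqref{eq:Ric} once more,
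\[\frac d{dt}\int_\R\bar uv\,dx=\int_\R\bar uV-\bar Jv_x\,dx=ik\int_\R\p_x\big(|u|^2-\bar uv\big)\,dx=0.\]
Since the mass is conserved, so is $F_k$.
\end{proof}

The next lemma is the only place where the exact value $4\pi$ matters.

\begin{lem}\label{lem:key}
For $u\in U_k$ we have
\[\big(4\pi-M(u)\big)\,\ell_k(u)^4\les|F_k(u)|.\]
\end{lem}

\begin{proof}
Let $\rho=r(x_0)$ be the maximum of $r$. By \eqref{eq:rsize} we may assume $\rho>0$. Define $\delta\in(0,1)$ by
\[\rho=\frac{4\delta(1+\delta^2)}{(1-\delta^2)^2}.\]
Then $\delta\le\rho/4<1/4$, and so $\delta\sim\rho\sim\ell_k(u)^2$. Put $c=(1-i\delta)^2$ and
\[D:=\{z\in\C:\ |c+z|^2\le4\re z\}.\]
This is the disc of radius $2\delta$ centred at $1+\delta^2+2i\delta$. The line $\{f(1+is):f\in\R\}$ meets $D$ if and only if $|(1+\delta^2)s-2\delta|\le2\delta\sqrt{1+s^2}$, that is, if and only if $0\le s\le\rho$. For such $s$ it does so in a chord $f_-(s)\le f\le f_+(s)$, where $f_\pm$ are positive and continuous on $[0,\rho]$.

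Let $f$ be either of $f_\pm(r(x))$. Then $z=f(1+ir)\in D$, so \eqref{eq:rx} gives
\[\re(c\bar uv)+fr_x=\re\big((c+z)\bar uv\big)-f|v|^2\le2\sqrt f\,|u||v|-f|v|^2\le|u|^2.\]
We integrate this over $\R$, taking $f=f_+(r)$ for $x<x_0$ and $f=f_-(r)$ for $x>x_0$. On each half-line $fr_x$ is an exact derivative. Since $\int\bar uv\,dx=M-F_k$, we obtain
\begin{align}\label{eq:square}
(1-\delta^2)M-\re(cF_k)+\int_0^\rho(f_+-f_-)\,ds\le M.
\end{align}
The change of variables $a+ib=f(1+is)$ has Jacobian $a$, so
\[\int_0^\rho(f_+-f_-)\,ds=\iint_D\frac{da\,db}a=\int_{-2\delta}^{2\delta}\frac{2\sqrt{4\delta^2-y^2}}{1+\delta^2+y}\,dy=4\pi\delta^2.\]
Here we used the elementary formula $\int_{-R}^R\frac{\sqrt{R^2-y^2}}{p+y}\,dy=\pi\big(p-\sqrt{p^2-R^2}\big)$ for $p>R>0$. Now \eqref{eq:square} reads $\delta^2(4\pi-M)\le\re(cF_k)$. As $|c|\le2$, the lemma follows.
\end{proof}

We also need to compare $F_k$ with its quadratic part.

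\begin{lem}\label{lem:quad}
For $u\in U_k\cap H^{1/2}$ we have
\begin{align}
\norm{u-S_ku}_2^2+\ell_k(u)^4&\sim|\re F_k(u)|+\ell_k(u)^4,\label{eq:ReF}\\
|F_k(u)|&\les k^{-1}N(u).\label{eq:absF}
\end{align}
\end{lem}

\begin{proof}
Let $h=u-v$. Identity \eqref{eq:rx} can be written as $\re(\bar uh)=|h|^2+r_x-r\im(\bar uh)$. Integrating it gives
\[\big|\re F_k-\norm h_2^2\big|\le\norm h_2\norm{ru}_2\le\tfrac12\norm h_2^2+\tfrac12\norm{ru}_2^2.\]
By \eqref{eq:fix}, we also have $\norm{h-(u-S_ku)}_2\le\norm{ru}_2$. Since $\norm{ru}_2\les\ell_k(u)^2$ by \eqref{eq:rsize}, both sides of \eqref{eq:ReF} are comparable to $\norm h_2^2+\ell_k(u)^4$.

Next, by \eqref{eq:fix}, Plancherel's theorem and H\"older's inequality,
\[|F_k|\le\Big|\int_\R\frac{i\xi|\hat u|^2}{k+i\xi}\,d\xi\Big|+\frac1{2k}\norm u_4\norm{\bar uv^2}_{4/3}\le\frac{N(u)}k+\frac{\norm u_4^2\norm v_4^2}{2k}.\]
As $\norm v_4\le2\norm u_4$ by \eqref{eq:vS}, \eqref{eq:absF} follows from \eqref{eq:Sob}.
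\end{proof}

\section{Proof of the main theorem}

We use the standard local theory in the following form. Part (i) is due to Takaoka \cite{Ta}. Part (ii) is due to Hayashi and Ozawa \cite{Ha,HO}; see also \cite[Section 1]{KNV}.

\begin{lem}\label{lem:local}
{\rm(i)} For each $R>0$ there is $T=T(R)>0$ such that every $u_0$ with $\norm{u_0}_{H^{1/2}}\le R$ gives rise to a solution $u\in C([-T,T];H^{1/2})$ of \eqref{eq:DNLS}. It is unique in the solution class of \cite{Ta}, which contains the Schwartz solutions, and it depends continuously on $u_0\in H^{1/2}$.

{\rm(ii)} Schwartz data give local Schwartz solutions. These conserve $M$ and $E$, and continue as Schwartz solutions as long as their $H^1$ norm stays bounded.
\end{lem}

We will show that \eqref{eq:bound} holds for every Schwartz solution satisfying \eqref{eq:mass}, throughout its interval of existence $I$. Let us first see that this implies Theorem \ref{thm:main}.

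The Cauchy--Schwarz inequality gives $\norm{u_x}_2^2\le2E(u)+C\norm u_6^6$. By \eqref{eq:bound} and \eqref{eq:Sob}, such solutions are therefore bounded in $H^1$, and hence global. Given $u_0\in H^{1/2}$ satisfying \eqref{eq:mass}, choose Schwartz data $u_{0,n}\to u_0$ in $H^{1/2}$ with $\sup_nM(u_{0,n})<4\pi$. The corresponding solutions satisfy $\sup_{n,t}\norm{u_n(t)}_{H^{1/2}}\le R$ for some $R$. Applying Lemma \ref{lem:local}(i) repeatedly with the fixed step $T(R)$, we see that the solution $u$ with data $u_0$ is global, and that $u_n\to u$ in $H^{1/2}$ uniformly on bounded time intervals. So $u$ inherits mass conservation and \eqref{eq:bound}. These bounds are locally uniform in $u_0$, so the same iteration gives uniqueness and continuous dependence on every bounded time interval.

\smallskip
We now prove \eqref{eq:bound} for a nonzero Schwartz solution satisfying \eqref{eq:mass}. Write $N(t)=N(u(t))$ and $\ell_k(t)=\ell_k(u(t))$. By \eqref{eq:ell} and \eqref{eq:Sob},
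\begin{align}\label{eq:ellN}
\ell_k(t)\les\big(N(t)/k\big)^{1/3}.
\end{align}
With a large absolute constant $C_0\ge4\pi$, set
\[K:=\frac{C_0N(0)}{4\pi-M(u_0)}\ge N(0),\]
and fix $k\ge K$. For $C_0$ large, \eqref{eq:ellN} shows that $u_0\in U_k$. As long as $u(t)$ stays in $U_k$, Lemmas \ref{lem:key} and \ref{lem:cons} and \eqref{eq:absF} give
\[\ell_k(t)^4\les\frac{|F_k(u(t))|}{4\pi-M(u_0)}=\frac{|F_k(u_0)|}{4\pi-M(u_0)}\les\frac K{C_0k}.\]
For $C_0$ large, this yields
\begin{align}\label{eq:ellK}
\ell_k(t)\le\tfrac1{32}(K/k)^{1/4}.
\end{align}
Thus the continuous function $t\mapsto\ell_k(t)$ never reaches $1/16$. Consequently $u(t)\in U_k$, and \eqref{eq:ellK} holds, for all $t\in I$ and all $k\ge K$.

For such $t$ and $k$, \eqref{eq:ReF} and the conservation of $\re F_k$ give
\begin{align}\label{eq:high}
\norm{u(t)-S_ku(t)}_2^2\les\norm{u_0-S_ku_0}_2^2+\ell_k(0)^4+\ell_k(t)^4.
\end{align}
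Estimating three factors of $\ell_k(t)$ by \eqref{eq:ellK} and one by \eqref{eq:ellN}, we have
\[\int_K^\infty\ell_k(t)^4\,dk\les K^{3/4}N(t)^{1/3}\int_K^\infty k^{-13/12}\,dk=12K^{2/3}N(t)^{1/3}.\]
At $t=0$ the right side is at most $12K$. In \eqref{eq:Planch} we now use \eqref{eq:high} for $k\ge K$, and $\norm{u-S_ku}_2^2<4\pi$ for $k<K$. The result is
\[N(t)\les K+N(0)+K^{2/3}N(t)^{1/3}.\]
Since $N(0)\le K$ and $N(t)$ is finite, it follows that $N(t)\les K$. This is \eqref{eq:bound}, and Theorem \ref{thm:main} is proved.\qed

\end{document}
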